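\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,enumerate}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\XA}{\mathfrak{X}}
\newcommand{\DX}{\mathcal{D}\mathfrak{X}}
\newcommand{\ct}[1]{\mathcal{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\sbt}{\,{\scriptstyle\bullet}\,}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\uev}{\underline{\mathrm{ev}}}
\newcommand{\ucoev}{\underline{\mathrm{coev}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\allowdisplaybreaks

\begin{document}

\title{Hopf Algebroids of Bimodule Connections\\ via Differential Graded Bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghobadi attached to a differential calculus over an algebra $A$ a left bialgebroid $B\XA^1$ representing bimodule connections and, in the pivotal case, two Hopf algebroids $H\XA^1$ and $\DX$, the second of which represents flat bimodule connections. We give a short proof of these results. The modules over all three algebras are degree zero parts of differential graded bimodules over the algebra of forms. The coproduct then comes from the tensor product of such bimodules, and the Hopf condition from the Hom complex. The proof also shows that the wedge product need not be assumed pivotal.
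\end{abstract}
\begin{footnotesize}2020 \textit{Mathematics Subject Classification}: Primary 16T99, 58B32; Secondary 16E45, 18D15
\end{footnotesize}

\section{Introduction}

Connections on bimodules over a noncommutative algebra $A$ can be tensored, provided that each comes with a map which moves 1-forms past the bimodule \cite{BMDS,BMbook}. Ghobadi \cite{G} showed that, when the 1-forms $\Omega^1$ are finitely generated and projective as a right module, these bimodule connections are the modules over a left bialgebroid $B\XA^1$. His main results concern pivotal calculi, for which the left and right duals of the forms agree. If $\Omega^1$ is pivotal, a natural subcategory of bimodule connections is represented by a Hopf algebroid $H\XA^1$. If $\Omega^2$ and the wedge product are pivotal too, the flat connections of this kind are represented by a Hopf algebroid $\DX$, a noncommutative counterpart of the algebra of differential operators. These are Theorems 3.5, 4.12, 5.2 and 5.4 of \cite{G}. We reprove them in Theorems \ref{TBial} and \ref{THopf}, for the same algebras and with the same structure maps, and without the hypothesis on the wedge product. Hopf algebroids are understood in the sense of Schauenburg. The criteria given in \cite{G} for the further existence of an antipode in the sense of \cite{BS} are a separate matter, which we do not treat.

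The proof in \cite{G} writes down the coproduct and the actions on the two inner homs, and tests each against the defining relations. For $\DX$ this takes three auxiliary identities and several pages of calculation. We avoid these tests by passing from a connection on $M$ to the complex $\Omega\otimes_A M$ of $M$-valued forms. The conditions which define a flat bimodule connection say exactly that this complex is a differential graded (DG) bimodule over $\Omega$. Tensor products and Hom complexes of DG bimodules are again DG bimodules, so they satisfy those conditions automatically. What is left is a short lemma on inner homs in which the differential does not appear. In this description left and right play the same role, so only one inner hom has to be considered. First order calculi are the case $\Omega^2=0$.

The ingredients have the following antecedents. Beggs and Majid \cite{BMdg,BMbook} extend bimodule connections to higher forms and study their tensor products. Van Suijlekom and Winkel \cite{SW} treat flat connections as DG bimodules, for a class of finitely generated projective graded bimodules. The part of the theory which has no differential was generalised to closed monoidal categories in \cite{Gpiv}, and can also be obtained from Shimizu's reconstruction theorem \cite{Shi}. Our Definition \ref{DAdapt} and Lemma \ref{LHom} are the bimodule case of the construction and the lifting theorem of \cite{Gpiv}, and we include a proof. Later work simplifies the presentations of the algebras for surjective calculi \cite{Giso} and studies $*$-structures in the first order case \cite{BHM}, starting from the results of \cite{G}. The contribution of the present paper is to derive those results from the tensor-hom adjunction for DG bimodules. Apart from that adjunction, we rely only on Schauenburg's general criterion, Theorem \ref{TSch}, which is also the criterion used in \cite{G}.

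Section \ref{SPre} fixes conventions and recalls the three algebras. In Section \ref{SBial} we identify their modules and obtain the bialgebroid structures. The Hopf condition is proved in Section \ref{SHopf}.

\section{Preliminaries}\label{SPre}

\textbf{Notation.} Let $A$ be a unital algebra over a field $\mathbb{K}$. We write $\otimes$ for $\otimes_A$, and $a\ov{b}$ for elements of $A^e=A\otimes_{\mathbb K}A^{op}$, which act on bimodules by $a\ov{b}\,m=amb$. An $A^e$-ring is an algebra with a homomorphism from $A^e$. In composites of morphisms, $(PhM)$ stands for $\id_P\otimes h\otimes\id_M$, and so on. Repeated indices are summed, and fgp means finitely generated and projective.

\subsection{Bialgebroids and Hopf Algebroids}

The two inner homs of $A$-bimodules are the space $\Hom_A(M,N)$ of right linear maps, with $[afb](m)=af(bm)$, and the space ${}_A\Hom(M,N)$ of left linear maps, with $[agb](m)=g(ma)b$. They are right adjoint to $-\otimes M$ and to $M\otimes-$, respectively.

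A left $A$-bialgebroid $(B,\Delta,\epsilon)$ is called a \emph{Hopf algebroid} if both Galois maps
\[
\beta:b\otimes_{A^{op}}b'\longmapsto b_{(1)}\otimes b_{(2)}b',\qquad
\vartheta:b\odot b'\longmapsto b_{(1)}b'\otimes b_{(2)}
\]
are bijective. Their domains are balanced by $b\ov a\otimes_{A^{op}}b'=b\otimes_{A^{op}}\ov ab'$ and $ba\odot b'=b\odot ab'$. In the codomain $B\otimes B$, each factor is an $A$-bimodule through left multiplication by $A^e$.

\begin{thm}[Schauenburg]\label{TSch}
Let $B$ be an $A^e$-ring. Suppose that left $B$-modules have a monoidal structure for which the forgetful functor to $A$-bimodules is strict monoidal.
\begin{enumerate}[(I)]
\item This structure is induced by a unique left bialgebroid structure on $B$, given by $\Delta(b)=b(1\otimes1)$ and $\epsilon(b)=b1_A$.
\item The map $\beta$ is bijective if and only if the inner hom $\Hom_A$ lifts to $B$-modules. This means that for all $B$-modules $M,N$, the bimodule structure of $\Hom_A(M,N)$ extends to a $B$-action for which the usual adjunction restricts to bijections
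\[
\Hom_B(L\otimes M,N)\cong\Hom_B(L,\Hom_A(M,N))
\]
for all $B$-modules $L$. Likewise, $\vartheta$ is bijective if and only if ${}_A\Hom$ lifts.
\end{enumerate}
\end{thm}

Part (I) is \cite[Theorem 5.1]{S1}. Part (II) is \cite[Theorem and Definition 3.5]{S2}, applied to $B$ and to its co-opposite.

\subsection{Differential Graded Bimodules}\label{SDG}

Throughout, $(\Omega,\wedge,d)$ is a DG algebra with $\Omega=A\oplus\Omega^1\oplus\Omega^2$. Forms of higher degree do not enter the constructions of \cite{G}, so we have set them to zero. We do not assume that $A$ and $dA$ generate $\Omega$. A first order calculus is such a DG algebra with $\Omega^2=0$.

A \emph{DG bimodule} is a $\mathbb Z$-graded $\Omega$-bimodule $E$ with a linear map $\nabla$ of degree one such that $\nabla^2=0$ and
\[
\nabla(\eta e)=(d\eta)e+(-1)^{|\eta|}\eta\nabla e,\qquad
\nabla(e\eta)=(\nabla e)\eta+(-1)^{|e|}e\,d\eta .
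\]
Morphisms are bimodule maps of degree zero which commute with $\nabla$. We recall two standard facts, for which see, for instance, \cite{K}.

First, DG bimodules form a monoidal category under $\otimes_\Omega$, with unit $\Omega$ and with $\nabla(e\otimes e')=\nabla e\otimes e'+(-1)^{|e|}e\otimes\nabla e'$.

Second, $-\otimes_\Omega E$ has a right adjoint, with evaluation as counit. It sends $F$ to the \emph{Hom complex} $\Hom_\Omega(E,F)$, whose part of degree $n$ consists of the right $\Omega$-linear maps $E\to F$ of degree $n$, and whose structure is
\[
[\eta f\zeta](e)=\eta f(\zeta e),\qquad \nabla f=\nabla\circ f-(-1)^{|f|}f\circ\nabla .
\]

\subsection{Pivotal Bimodules and the Three Algebras}\label{SAlg}

A \emph{left dual} of an $A$-bimodule $P$ is a bimodule $Q$ with bimodule maps $\ev:Q\otimes P\to A$ and $\coev:A\to P\otimes Q$ satisfying the zigzag identities. It exists if and only if $P$ is right fgp. We call $P$ \emph{pivotal} if $P$ is in turn a left dual of $Q$, by maps $\uev:P\otimes Q\to A$ and $\ucoev:A\to Q\otimes P$. These four \emph{duality maps} are fixed once and for all, and we write
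\[
\coev(1)=\omega_i\otimes x_i,\qquad \ucoev(1)=y_j\otimes\rho_j .
\]

For pivotal $P$, the $A^e$-ring $H(P)$ is generated by symbols $(x,\omega)$ and $(\omega,x)$, bilinear in $x\in Q$ and $\omega\in P$. With $\sbt$ denoting its product, and $a,b,c,e\in A$, the relations are
\begin{gather}
a\ov b\sbt(x,\omega)\sbt c\ov e=(axc,e\omega b),\label{RP}\\
a\ov b\sbt(\omega,x)\sbt c\ov e=(a\omega c,exb),\label{RQ}\\
(\omega_i,x)\sbt(x_i,\omega)=\ov{\uev(\omega\otimes x)},\qquad (x,\rho_j)\sbt(\omega,y_j)=\ev(x\otimes\omega),\label{RInvP}\\
(y_j,\omega)\sbt(\rho_j,x)=\ov{\ev(x\otimes\omega)},\qquad (\omega,x_i)\sbt(x,\omega_i)=\uev(\omega\otimes x).\label{RInvQ}
\end{gather}
Exchanging $P$ and $Q$ exchanges (\ref{RP}) with (\ref{RQ}), and (\ref{RInvP}) with (\ref{RInvQ}).

We write $\XA^n$ for the left dual of $\Omega^n$. In formulas involving forms, the indexed elements $\omega_i,x_i,y_j,\rho_j$ are those of $P=\Omega^1$. The algebras of \cite{G} are as follows.

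\begin{defi}\label{DAlg}
\begin{enumerate}[(I)]
\item For $\Omega^1$ right fgp, the $A^e$-ring $B\XA^1$ is generated by the vector space $\XA^1$ and the bilinear symbols $(x,\omega)$, for $x\in\XA^1$ and $\omega\in\Omega^1$, subject to (\ref{RP}) and
\begin{equation}\label{RLeib}
a\sbt x=ax,\qquad x\sbt a=xa+\ev(x\otimes da),\qquad x\sbt\ov a=\ov a\sbt x+(x,da).
\end{equation}
\item For $\Omega^1$ pivotal, $H\XA^1$ is obtained from $B\XA^1$ by adding the remaining generators and relations of $H(\Omega^1)$.
\item For $\Omega^1$ and $\Omega^2$ pivotal, $\DX$ is obtained from $H\XA^1$ by adding the generators and relations of $H(\Omega^2)$ and, for $z\in\XA^2$ and $\omega,\omega'\in\Omega^1$, the relations
\begin{align}
\ev(z\otimes\omega_i\wedge\omega_j)\sbt(x_j,\omega')\sbt(x_i,\omega)&=(z,\omega\wedge\omega'),\label{RExt}\\
\ev(z\otimes\omega_i\wedge\omega_j)\sbt[x_j\sbt(x_i,\omega)+(x_j,\omega)\sbt x_i]&=\ev(z\otimes d\omega_i)\sbt(x_i,\omega)-(z,d\omega),\label{RMix}\\
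\ev(z\otimes\omega_i\wedge\omega_j)\sbt x_j\sbt x_i&=\ev(z\otimes d\omega_i)\sbt x_i,\label{RFlat}\\
\ov{\uev(\rho_i\wedge\rho_j\otimes z)}\sbt(\omega,y_i)\sbt(\omega',y_j)&=(\omega\wedge\omega',z).\label{RExtInv}
\end{align}
\end{enumerate}
\end{defi}

Note that $\DX=H\XA^1$ when $\Omega^2=0$.

\section{Bialgebroids Representing Bimodule Connections}\label{SBial}

\subsection{Connections as DG Bimodules}

A \emph{$P$-intertwining} on a bimodule $M$ is a bimodule map $M\otimes P\to P\otimes M$. A \emph{bimodule connection} is a bimodule $M$ with an $\Omega^1$-intertwining $\sigma_1$ and a linear map $\nabla:M\to\Omega^1\otimes M$ such that
\begin{equation}\label{ELeib}
\nabla(am)=a\nabla m+da\otimes m,\qquad \nabla(ma)=(\nabla m)a+\sigma_1(m\otimes da).
\end{equation}
Suppose that an $\Omega^2$-intertwining $\sigma_2$ is also given, and put $\sigma_0=\id_M$. On the left $\Omega$-module $\Omega\otimes M$ we define, for $\zeta\in\Omega^n$,
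\begin{equation}\label{EExtend}
(\eta\otimes m)\zeta=\eta\,\sigma_n(m\otimes\zeta),\qquad
\nabla(\eta\otimes m)=d\eta\otimes m+(-1)^{|\eta|}\eta\nabla m .
\end{equation}
The second formula is well defined by the first rule in (\ref{ELeib}). We call $(M,\nabla,\sigma_1,\sigma_2)$ a \emph{flat bimodule connection} if, for all $m\in M$ and $\omega,\omega'\in\Omega^1$,
\begin{equation}\label{EFlat}
(m\omega)\omega'=m(\omega\wedge\omega'),\qquad
\nabla(m\omega)=(\nabla m)\omega+m\,d\omega,\qquad
\nabla^2m=0 .
\end{equation}
These are the three conditions of \cite[Section 5]{G}: extendability, the additional condition needed for non-surjective calculi, and zero curvature. They are empty when $\Omega^2=0$. Morphisms of connections are bimodule maps commuting with $\nabla$ and the $\sigma_n$.

We call a DG bimodule $E$ \emph{left induced} if the multiplication $\Omega\otimes E^0\to E$ is bijective, and \emph{right induced} if $E^0\otimes\Omega\to E$ is bijective.

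\begin{prop}\label{PDG}
The functor $E\mapsto E^0$ is an equivalence from left induced DG bimodules to flat bimodule connections. A left induced $E$ is right induced if and only if $\sigma_1$ and $\sigma_2$ are invertible. Left induced DG bimodules are closed under $\otimes_\Omega$, which corresponds to the tensor product
\begin{equation}\label{ETensor}
\nabla_{M\otimes N}=(\nabla_MN)+(\sigma_{1,M}N)(M\nabla_N),\qquad
\sigma_{n,M\otimes N}=(\sigma_{n,M}N)(M\sigma_{n,N})
\end{equation}
of connections, with unit $(A,d,\id,\id)$.
\end{prop}

\begin{proof}
Let $E$ be left induced and $M=E^0$. Take $\sigma_n$ to be the multiplication $M\otimes\Omega^n\to E^n\cong\Omega^n\otimes M$. Then (\ref{ELeib}), (\ref{EExtend}) and (\ref{EFlat}) are instances of the DG bimodule axioms, and the claim about right induction is clear.

Conversely, let $M$ be a flat bimodule connection and equip $\Omega\otimes M$ with (\ref{EExtend}). Left and right multiplications commute, and the left Leibniz rule holds. The remaining axioms ask that
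\[
(e\zeta)\zeta'-e(\zeta\wedge\zeta'),\qquad
\nabla(e\zeta)-(\nabla e)\zeta-(-1)^{|e|}e\,d\zeta,\qquad
\nabla^2e
\]
vanish. Replacing $e$ by $\eta e$ multiplies each expression on the left by $\pm\eta$, so we may take $e\in M$. If $\zeta$ or $\zeta'$ lies in $A$, the first expression vanishes because the $\sigma_n$ are bimodule maps. If $\zeta\in A$, the second vanishes by (\ref{ELeib}). All other cases are either in (\ref{EFlat}) or of degree at least three. By (\ref{EExtend}), the morphisms $\Omega\otimes M\to\Omega\otimes N$ are exactly the maps $\id_\Omega\otimes f$ with $f$ a morphism of connections.

Finally, $(\Omega\otimes M)\otimes_\Omega(\Omega\otimes N)\cong\Omega\otimes M\otimes N$ is left induced, and (\ref{ETensor}) is its differential and right multiplication on elements of degree zero.
\end{proof}

\subsection{Adaptable Intertwinings}

Let $Q$ be a left dual of $P$. For $t\in P\otimes M$ and $x\in Q$, put $\langle x,t\rangle=(\ev\,M)(x\otimes t)\in M$. The map $t\mapsto\langle-,t\rangle$ identifies $P\otimes M$ with the left linear maps $Q\to M$, naturally in $M$, and $t=\omega_i\otimes\langle x_i,t\rangle$. Hence the formulas
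\begin{equation}\label{EDict}
(x,\omega)m=\langle x,\sigma^P(m\otimes\omega)\rangle,\qquad
\sigma^P(m\otimes\omega)=\omega_i\otimes(x_i,\omega)m
\end{equation}
match $P$-intertwinings $\sigma^P$ with actions of the symbols $(x,\omega)$ satisfying (\ref{RP}). Indeed, the part of (\ref{RP}) involving $a$ is left linearity in $x$, while the parts involving $b$, $c$ and $e$ say that $\sigma^P$ is right linear, left linear and balanced.

Now let $P$ be pivotal. In the same way, actions of the symbols $(\omega,x)$ satisfying (\ref{RQ}) correspond to $Q$-intertwinings $\sigma^Q(m\otimes x)=y_j\otimes(\rho_j,x)m$. We also put $\langle t,x\rangle=(M\,\uev)(t\otimes x)$ for $t\in M\otimes P$, so that $t=\langle t,y_j\rangle\otimes\rho_j$.

A \emph{word} is a tensor product of copies of $P$ and $Q$, the empty word being $A$. A pair $\sigma^P,\sigma^Q$ extends to all words by $\sigma^A=\id$ and $\sigma^{V\otimes W}=(V\sigma^W)(\sigma^VW)$. We say that a bimodule map $u:V\to W$ between words \emph{slides past} $M$ if
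\[
\sigma^W(Mu)=(uM)\sigma^V .
\]

\begin{defi}\label{DAdapt}
A $P$-intertwining $\sigma^P$ on $M$ is \emph{adaptable} if there is a $Q$-intertwining $\sigma^Q$ on $M$ such that all four duality maps slide past $M$.
\end{defi}

The name is taken from \cite{Giso}. Given any pair $\sigma^P,\sigma^Q$, we define $\tau^P:P\otimes M\to M\otimes P$ by
\begin{equation}\label{ETau}
\tau^P=(\uev\,MP)(P\sigma^QP)(PM\,\ucoev),\qquad\text{that is,}\qquad
\tau^P(\omega\otimes m)=(\omega,y_j)m\otimes\rho_j ,
\end{equation}
and we define $\tau^Q$ by exchanging $P$ and $Q$.

\begin{lemma}\label{LAdapt}
The following are equivalent:
\begin{enumerate}[(I)]
\item the relations (\ref{RInvP}) and (\ref{RInvQ}) hold on $M$;
\item $\tau^P$ is inverse to $\sigma^P$, and $\tau^Q$ is inverse to $\sigma^Q$;
\item the four duality maps slide past $M$.
\end{enumerate}
Consequently, the category of $H(P)$-modules is isomorphic to the category of bimodules with an adaptable $P$-intertwining.
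\end{lemma}

\begin{proof}
By (\ref{EDict}) and (\ref{ETau}),
\[
\langle\tau^P\sigma^P(m\otimes\omega),x\rangle=(\omega_i,x)(x_i,\omega)m,\qquad
\langle x,\sigma^P\tau^P(\omega\otimes m)\rangle=(x,\rho_j)(\omega,y_j)m .
\]
So (\ref{RInvP}) says that $\tau^P$ is inverse to $\sigma^P$. On the other hand,
\[
\tau^P\sigma^P=(\uev\,MP)(\sigma^{P\otimes Q}P)(MP\,\ucoev),\qquad
\sigma^P\tau^P=(\uev\,PM)(P\sigma^{Q\otimes P})(PM\,\ucoev).
\]
These are the transposes, under the duality $(\uev,\ucoev)$, of $(\uev\,M)\sigma^{P\otimes Q}$ and of $\sigma^{Q\otimes P}(M\,\ucoev)$. The transposes of $(M\,\uev)$ and of $(\ucoev\,M)$ are identity maps. So $\tau^P$ is inverse to $\sigma^P$ exactly when $\uev$ and $\ucoev$ slide. Exchanging $P$ and $Q$ gives the other half of each condition.

Under these conditions $(\omega,x)m=\langle(\sigma^P)^{-1}(\omega\otimes m),x\rangle$. Hence $\sigma^Q$ is determined by $\sigma^P$, and every bimodule map commuting with $\sigma^P$ is $H(P)$-linear.
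\end{proof}

Condition (II) is the one by which these intertwinings are described in \cite{G}. In particular, adaptable intertwinings are invertible.

\subsection{The Bialgebroid Structures}

\begin{thm}\label{TBial}
Under the hypotheses of Definition \ref{DAlg}, there are isomorphisms of categories between
\begin{enumerate}[(I)]
\item left $B\XA^1$-modules and bimodule connections;
\item left $H\XA^1$-modules and bimodule connections with $\sigma_1$ adaptable;
\item left $\DX$-modules and flat bimodule connections with $\sigma_1$ and $\sigma_2$ adaptable.
\end{enumerate}
Each of the three algebras is a left $A$-bialgebroid whose tensor product of modules is (\ref{ETensor}). On the generators, wherever they are present,
\begin{align*}
\Delta(x)&=x\otimes1+(x,\omega_i)\otimes x_i, & \epsilon(x)&=0,\\
\Delta((x,\omega))&=(x,\omega_i)\otimes(x_i,\omega), & \epsilon((x,\omega))&=\ev(x\otimes\omega),\\
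\Delta((\omega,x))&=(\omega,y_j)\otimes(\rho_j,x), & \epsilon((\omega,x))&=\uev(\omega\otimes x).
\end{align*}
The last two lines also hold for $H(\Omega^2)$, with the duality maps of $\Omega^2$.
\end{thm}

\begin{proof}
The formulas $xm=\langle x,\nabla m\rangle$ and $\nabla m=\omega_i\otimes x_im$ match linear maps $\nabla:M\to\Omega^1\otimes M$ with actions of $\XA^1$ satisfying $a\sbt x=ax$. The other two relations in (\ref{RLeib}) are the two rules (\ref{ELeib}) paired with $x$. With (\ref{EDict}) this gives (I), and Lemma \ref{LAdapt} then gives (II).

For (III), the generators and relations of $H(\Omega^2)$ add an adaptable $\sigma_2$. By (\ref{EExtend}),
\begin{align*}
(m\omega)\omega'&=\omega_i\wedge\omega_j\otimes(x_j,\omega')(x_i,\omega)m,\\
\nabla(m\omega)-(\nabla m)\omega&=d\omega_i\otimes(x_i,\omega)m-\omega_i\wedge\omega_j\otimes[x_j(x_i,\omega)+(x_j,\omega)x_i]m,\\
\nabla^2m&=d\omega_i\otimes x_im-\omega_i\wedge\omega_j\otimes x_jx_im ,
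\end{align*}
and $\langle z,m\zeta\rangle=(z,\zeta)m$ for $\zeta\in\Omega^2$. So (\ref{RExt}), (\ref{RMix}) and (\ref{RFlat}) are the three equations (\ref{EFlat}) paired with $z$. The last relation (\ref{RExtInv}) then holds automatically. Indeed, in the DG bimodule $\Omega\otimes M\cong M\otimes\Omega$ we have $\omega m=((\omega,y_j)m)\rho_j$ by (\ref{ETau}), and therefore
\[
\big((\omega,y_i)(\omega',y_j)m\big)(\rho_i\wedge\rho_j)=\omega(\omega'm)=(\omega\wedge\omega')m .
\]
Applying $\langle-,z\rangle$ gives (\ref{RExtInv}).

By Proposition \ref{PDG}, with $\Omega^2=0$ in cases (I) and (II), the connections form a monoidal category with a strict monoidal forgetful functor to bimodules. Adaptability holds for the unit. It is also preserved by tensor products: we have $\sigma^W_{M\otimes N}=(\sigma^W_MN)(M\sigma^W_N)$ for every word $W$, so a map which slides past $M$ and $N$ slides past $M\otimes N$. Thus Theorem \ref{TSch}(I) applies in all three cases. The formulas for $\Delta$ and $\epsilon$ are read off from (\ref{ETensor}), from its analogue for $\sigma^Q$, and from the unit object.
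\end{proof}

\section{Hopf Algebroids for Pivotal Calculi}\label{SHopf}

\subsection{Intertwinings on Inner Homs}

For any right fgp bimodule $W$, the canonical bimodule map
\begin{equation}\label{EFgp}
W\otimes\Hom_A(M,N)\longrightarrow\Hom_A(M,W\otimes N),\qquad w\otimes f\longmapsto\big(m\mapsto w\otimes f(m)\big),
\end{equation}
is bijective. Indeed, it is natural in the right module $W$, and bijective for $W=A$.

\begin{lemma}\label{LHom}
Let $P$ be pivotal and let $M,N$ have adaptable $P$-intertwinings. Put $K=\Hom_A(M,N)$. There is a unique $P$-intertwining on $K$ for which the evaluation $\varepsilon:K\otimes M\to N$ commutes with the intertwinings, and it is adaptable.
\end{lemma}

\begin{proof}
Let $V,W$ be words. Since $\sigma_M^V$ is invertible and $W$ is right fgp, (\ref{EFgp}) shows that
\[
\Phi(h)=(W\varepsilon)(hM)(K\sigma_M^V)
\]
is a bijection from bimodule maps $h:K\otimes V\to W\otimes K$ to bimodule maps $K\otimes M\otimes V\to W\otimes N$. To say that $\varepsilon$ commutes with the $W$-intertwinings is to say that
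\begin{equation}\label{EEval}
\Phi(\sigma_K^W)=\sigma_N^W(\varepsilon W).
\end{equation}
For $W=P$ and $W=Q$, this equation has unique solutions $\sigma_K^P$ and $\sigma_K^Q$. A map which commutes with the $P$- and $Q$-intertwinings commutes with those of all words, so (\ref{EEval}) then holds for every $W$.

Let $u:V\to W$ slide past $M$ and $N$. Using this and (\ref{EEval}), we get
\begin{align*}
\Phi\big(\sigma_K^W(Ku)\big)&=\Phi(\sigma_K^W)(KMu)=\sigma_N^W(Nu)(\varepsilon V)\\
&=(uN)\sigma_N^V(\varepsilon V)=(uN)\Phi(\sigma_K^V)=\Phi\big((uK)\sigma_K^V\big).
\end{align*}
Hence $u$ slides past $K$. This applies to the four duality maps.
\end{proof}

\subsection{The Hopf Condition}

\begin{thm}\label{THopf}
If $\Omega^1$ is pivotal, then $H\XA^1$ is a Hopf algebroid. If $\Omega^1$ and $\Omega^2$ are pivotal, then $\DX$ is a Hopf algebroid. In both cases the two inner homs of $A$-bimodules lift to the category of modules.
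\end{thm}

\begin{proof}
The first statement is the case $\Omega^2=0$ of the second. Let $\ct C$ be the full subcategory of DG bimodules which are left induced and have $\sigma_1,\sigma_2$ adaptable. By Proposition \ref{PDG} and Theorem \ref{TBial}, it is closed under $\otimes_\Omega$, its objects are also right induced, and $E\mapsto E^0$ is a monoidal equivalence from $\ct C$ to $\DX$-modules.

Take $E,F$ in $\ct C$ and put $M=E^0$, $N=F^0$. Since $E\cong M\otimes\Omega$, a right $\Omega$-linear map on $E$ is freely determined by its restriction to $M$. Since $F\cong\Omega\otimes N$, it follows from (\ref{EFgp}) that
\[
\Hom_\Omega(E,F)^n\;\cong\;\Hom_A(M,\Omega^n\otimes N)\;\cong\;\Omega^n\otimes\Hom_A(M,N)
\]
for all $n\in\mathbb Z$. This sends $\eta f$ to $\eta\otimes f$, for $\eta\in\Omega^n$ and $f$ of degree zero. So the Hom complex is left induced, with degree zero part $\Hom_A(M,N)$.

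The evaluation $\Hom_\Omega(E,F)\otimes_\Omega E\to F$ is a morphism of DG bimodules, so its degree zero part $\varepsilon$ commutes with $\sigma_1$ and $\sigma_2$. By Lemma \ref{LHom}, the intertwinings of the Hom complex are therefore adaptable, and $\Hom_\Omega(E,F)$ lies in $\ct C$. As $\ct C$ is full, the tensor-hom adjunction of Section \ref{SDG} restricts to $\ct C$. In degree zero it is the usual adjunction for $A$-bimodules. Thus $\Hom_A$ lifts.

For the other inner hom we exchange left and right. Let $\Omega^{op}$ be the opposite DG algebra, whose degree zero part is $A^{op}$. Swapping the two actions, with the Koszul signs, identifies DG bimodules over $\Omega$ with those over $\Omega^{op}$ and reverses tensor products. An object of $\ct C$ is induced on both sides, and the swap replaces its intertwinings $\sigma_n$ by $\sigma_n^{-1}$. These are adaptable over $A^{op}$, because the sliding equation is equivalent to
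\[
(Mu)(\sigma^V)^{-1}=(\sigma^W)^{-1}(uM),
\]
and reversing tensor products only permutes the roles of the four duality maps. Hence $\ct C$ is identified with the corresponding category for $\Omega^{op}$. The argument above shows that $\Hom_{A^{op}}$ lifts to that category, which means that ${}_A\Hom$ lifts to $\ct C$. By Theorem \ref{TSch}(II), both Galois maps are bijective.
\end{proof}

\subsection{The Actions on Inner Homs}

We finish by recovering the explicit formulas of \cite[Section 4.3]{G}.

\begin{prop}
Let $M,N$ be modules over $H\XA^1$ or $\DX$. The lifted actions on $f\in\Hom_A(M,N)$ and $g\in{}_A\Hom(M,N)$ satisfy
\begin{align*}
[(x,\omega)f](m)&=(x,\rho_j)f\big((\omega,y_j)m\big), &
[xf](m)&=xf(m)-(x,\rho_j)f\big((\omega_i,y_j)x_im\big),\\
[(x,\omega)g](m)&=(y_j,\omega)g\big((\rho_j,x)m\big), &
[xg](m)&=y_jg\big((\rho_j,x)m\big)-g\big(y_j(\rho_j,x)m\big).
\end{align*}
The formulas on the left hold for $P=\Omega^1$ and $P=\Omega^2$, and those for $(\omega,x)$ follow by exchanging $P$ and $Q$.
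\end{prop}

\begin{proof}
Both evaluation maps are module maps. By the formulas for $\Delta$, this gives
\begin{align*}
(x,\omega)f(m)&=[(x,\omega_i)f]\big((x_i,\omega)m\big), &
xf(m)&=[xf](m)+[(x,\omega_i)f](x_im),\\
(x,\omega)g(m)&=[(x_i,\omega)g]\big((x,\omega_i)m\big), &
xg(m)&=g(xm)+[x_ig]\big((x,\omega_i)m\big).
\end{align*}
In the first equation, replace $\omega$ by $\rho_j$ and $m$ by $(\omega,y_j)m$, sum over $j$, and use (\ref{RInvP}). This gives $[(x,\omega)f]$, and the second equation then gives $[xf]$. In the last two equations, replace $x$ by $y_j$ and $m$ by $(\rho_j,x)m$, sum over $j$, and use (\ref{RInvQ}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHM}
E.~Beggs, X.~Han and S.~Majid.
\newblock $*$-Hopf algebroids.
\newblock arXiv:2412.21089.

\bibitem{BMdg}
E.~Beggs and S.~Majid.
\newblock Quantum Bianchi identities via DG categories.
\newblock {\em Journal of Geometry and Physics}, 124:350--370, 2018. arXiv:1705.08335.

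\bibitem{BMbook}
E.~Beggs and S.~Majid.
\newblock {\em Quantum Riemannian Geometry}.
\newblock Springer, 2020.

\bibitem{BS}
G.~B{\"o}hm and K.~Szlach{\'a}nyi.
\newblock Hopf algebroids with bijective antipodes: axioms, integrals, and duals.
\newblock {\em Journal of Algebra}, 274(2):708--750, 2004.

\bibitem{BMDS}
K.~Bresser, F.~M{\"u}ller-Hoissen, A.~Dimakis and A.~Sitarz.
\newblock Non-commutative geometry of finite groups.
\newblock {\em Journal of Physics A}, 29(11):2705, 1996.

\bibitem{G}
A.~Ghobadi.
\newblock Hopf algebroids, bimodule connections and noncommutative geometry.
\newblock arXiv:2001.08673, 2020.

\bibitem{Gpiv}
A.~Ghobadi.
\newblock Pivotal objects in monoidal categories and their Hopf monads.
\newblock arXiv:2005.07183, 2020.

\bibitem{Giso}
A.~Ghobadi.
\newblock Isotopy quotients of Hopf algebroids and the fundamental groupoid of digraphs.
\newblock arXiv:2108.07525, 2021.

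\bibitem{K}
B.~Keller.
\newblock Deriving DG categories.
\newblock {\em Annales scientifiques de l'\'Ecole Normale Sup\'erieure}, 27(1):63--102, 1994.

\bibitem{S1}
P.~Schauenburg.
\newblock Bialgebras over noncommutative rings and a structure theorem for Hopf bimodules.
\newblock {\em Applied Categorical Structures}, 6:193--222, 1998.

\bibitem{S2}
P.~Schauenburg.
\newblock Duals and doubles of quantum groupoids ($\times_R$-Hopf algebras).
\newblock In {\em New Trends in Hopf Algebra Theory}, Contemporary Mathematics 267, pages 273--299. American Mathematical Society, 2000.

\bibitem{Shi}
K.~Shimizu.
\newblock Tannaka theory and the FRT construction over non-commutative algebras.
\newblock arXiv:1912.13160, 2019.

\bibitem{SW}
W.~D. van Suijlekom and J.~Winkel.
\newblock The fundamental group of a noncommutative space.
\newblock arXiv:1910.10127, 2019.

\end{thebibliography}
\end{document}
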